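\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title{Zeros of Goss $L$-functions over a prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi$ be a Dirichlet character of $\F_p[\theta]$ modulo $\fm$, and let $v$ be a place of $\F_p(\theta)$. We study the zeros of the $v$-adic Goss $L$-function of $\chi$ without assuming that $\chi$ is ordinary. Our results apply to every $p$-adic exponent with at least $(p-2)\deg\fm$ digits different from $0$ and $p-1$. For these exponents we prove Goss's generalized Riemann hypothesis at $\infty$ and at every other place of degree one. At places of higher degree we find the valuations of the zeros up to a bounded error. The answer shows that a theorem of Kramer-Miller and Upton must be corrected at such places.
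\end{abstract}
\tableofcontents

\section{Introduction}

The generalized Riemann hypothesis makes the same prediction for every Dirichlet character, however special. Goss \cite{Goss-RH} proposed an analogue for his $L$-functions, whose values lie in local fields of characteristic $p$. It too concerns every character, and it is stated at every place. The known cases rest on finding a term that visibly dominates each coefficient. This paper treats characters for which the expected dominant term cancels.

Let $p$ be a prime, let $A=\F_p[\theta]$, and let $A_+$ be the set of monic polynomials in $A$. Let $v$ be a place of $\F_p(\theta)$ of degree $d$, with completion $K_v$ and normalized valuation $\ord$.

\subsection{Background on the \texorpdfstring{$L$}{L}-functions}

\subsubsection{Definitions}

A \emph{Dirichlet character} is a homomorphism $\chi:(A/\fm)^\times\to\overline{\F}_p^{\times}$, extended by zero to $A$. Since $\overline{\F}_p^{\times}$ has no $p$-torsion, we take $\fm\in A_+$ to be squarefree. We assume that $v\mid\fm$ if $v$ is finite, and that $\theta\mid\fm$ if $v=\infty$. The first condition is the usual removal of the Euler factor at $v$. The second adds at most one zero, of absolute value $1$.

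For $a\in A_+$ prime to $\fm$, let $\langle a\rangle\in K_v$ be the $1$-unit part of $a$. At $\infty$ this means $a/\theta^{\deg a}$. For $y\in\Z_p$ the \emph{Goss $L$-function} is the entire series
\[
L_v(\chi,y,T)=\sum_{a\in A_+}\chi(a)\langle a\rangle^yT^{\deg a}=\sum_{n\ge0}c_nT^n .
\]
In the notation of \cite[\S8]{Goss-book} the variable is $(T^{-1},-y)$. The finite order part of a $v$-adic exponent has been absorbed into $\chi$, so all components of the $v$-adic Goss plane are included. Let $\mu_1\le\mu_2\le\cdots$ be the slopes of the Newton polygon, repeated according to multiplicity. They are the valuations of the reciprocal zeros.

\subsubsection{Conjectures and earlier results}

Goss conjectured that all but finitely many zeros are simple and are determined by their absolute values. He also made the weaker conjecture that the field generated by the zeros has finite separable degree over $K_v$. See \cite{Goss-RH}, in particular Conjectures 4 and 5. He later found that the stronger statement can fail when $d>1$, as is recalled in \cite[\S1]{KMU}.

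For the trivial character and $v=\infty$, the conjectures were proved by Wan \cite{Wan} and Diaz-Vargas \cite{DV}, and over any finite field by Sheats \cite{Sheats}. The zeta function at finite places of degree one is treated in \cite{Goss-RH,Thakur,DVPC}. Thakur \cite{Thakur} found that places of degree two behave differently. B\"ockle \cite{Bockle} and Qiu \cite{Qiu} studied rings of class number one, and Kramer-Miller and Upton \cite{KMU} studied ordinary curves.

Ordinarity has an analogue for characters. We can write uniquely
\begin{equation}\label{eq:chi}
\chi(a)=\prod_{\fm(\alpha)=0}a(\alpha)^{e_\alpha},\qquad 0\le e_\alpha\le p-1,
\end{equation}
where each prime factor of $\fm$ has a root with $e_\alpha>0$. This formula holds for all $a\in A$. Put $n_0=\lfloor\sum e_\alpha/(p-1)\rfloor$. The polynomial $\sum\chi(a)T^{\deg a}$ has degree at most $n_0$, and we call $\chi$ \emph{ordinary} if equality holds. The quadratic character of a non-ordinary hyperelliptic curve is not ordinary.

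\subsection{Main results}

Write $y=\sum_{k\ge0}\eta_kp^k$ with $0\le\eta_k\le p-1$. We call the digit $\eta_k$ \emph{interior} if $0<\eta_k<p-1$. We make no assumption on $\chi$. Our assumption on $y$ is:
\begin{equation}\tag{$*$}\label{eq:hyp}
y\text{ has at least }(p-2)\deg\fm\text{ interior digits.}
\end{equation}
For $p=2$ this always holds. For odd $p$ it excludes a closed set of measure zero and Hausdorff dimension $\log2/\log p$. If $y\in\Z_{\ge0}$ then $L_v(\chi,y,T)$ is a polynomial and the conjectures are vacuous.

\subsubsection{Places of degree one}

Write $y$ as a sum of powers of $p$, with $p^k$ repeated $\eta_k$ times. Let $y(N)$ be the sum of the $N$ smallest terms.

\begin{theorem}\label{t:RH}
Suppose that $d=1$, for instance that $v=\infty$. There is an integer $1\le e\le p-1$, depending only on $\chi$ and $v$, with the following property. If $y\in\Z_p\setminus\Z_{\ge0}$ satisfies \eqref{eq:hyp}, then
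\[
\mu_n=y\bigl(e+(p-1)(n-n_0-1)\bigr)\qquad\text{for all large }n.
\]
In particular, all but finitely many zeros of $L_v(\chi,y,T)$ are simple, are determined by their absolute values, and lie in $K_v(\chi)$.
\end{theorem}

\subsubsection{Places of arbitrary degree}\label{sss:HP}

Let $v$ be finite. Let $\zeta\in K_v$ be the root of $v$ congruent to $\theta$. For $i\in\Z/d\Z$ put $\zeta_i=\zeta^{p^i}$ and $e_i=e_{\zeta_i}$. Let $\delta_i(1)\le\delta_i(2)\le\cdots$ list the powers $p^k$ with $k\equiv i\bmod d$, each repeated $\eta_k$ times. We call these the \emph{terms of class $i$}. If the list is finite, we set the remaining $\delta_i(\nu)$ equal to $\infty$. For $N\in\Z$ put
\[
y_i(N)=\sum_{1\le\nu\le N}\delta_i(\nu),\qquad Y_i(N)=\sum_{l\ge1}y_i\bigl(N-(p-1)l\bigr).
\]
For $m=(m_i)\in\Z^{\Z/d\Z}$ put
\[
N_i(m)=e_i+pm_i-m_{i-1},\qquad n(m)=n_0+\sum_im_i,\qquad \Phi(m)=\sum_iY_i(N_i(m)).
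\]
The \emph{Hodge polygon} is the lower convex hull of the points $(n(m),\Phi(m))$, restricted to $n\ge0$. Let $\sigma_1\le\sigma_2\le\cdots$ be its slopes.

\begin{theorem}\label{t:main}
Let $v$ be finite and let $y\in\Z_p\setminus\Z_{\ge0}$.
\begin{enumerate}
\item The Newton polygon of $L_v(\chi,y,T)$ lies on or above the Hodge polygon.
\item We have $\sigma_{n+d}\ge\frac32\sigma_n$ for all $n$.
\item If $y$ satisfies \eqref{eq:hyp}, then the sequence $\mu_n-\sigma_n$ is bounded.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose that $y$ satisfies \eqref{eq:hyp}. At any place $v$, all but finitely many zeros of $L_v(\chi,y,T)$ have degree at most $d$ over $K_v(\chi)$. If $d<p$, the zeros generate a finite extension of $K_v$.
\end{corollary}
\begin{proof}
By the two theorems, every large slope has multiplicity at most $d$. Extensions of degree less than $p$ are tame, and a local field has finitely many of them.
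\end{proof}

Up to finitely many Euler factors, the Goss zeta function of a finite abelian extension of $\F_p(\theta)$ is a product of series $L_v(\chi,y,cT)$ with $c\in\overline{\F}_p^\times$. So its zeros also generate a finite extension if $d<p$ and either $p=2$ or $y$ has infinitely many interior digits.

\begin{remark}
Theorems 1.5 and 1.10 of \cite{KMU} assert that, for the zeta function of an ordinary curve at a place of degree $d$, every positive slope has multiplicity exactly $d$. This can fail when $d>1$, even in genus zero. Take $p=2$, $\fm=v=\theta^2+\theta+1$, the trivial character, and $y=5$. Write $t=\zeta+\pi$ for the image of $\theta$ in $K_v$. Then $\chi(a)\langle a\rangle^5=a(\zeta)a(t)a(t^4)$. So $L_v$ is a cubic congruent to $1+T^2$ modulo $\pi$, with leading coefficient
\[
(t+\zeta)(t^4+\zeta)(t+t^4)=\pi^5(\pi+\pi^4).
\]
Its slopes are $0,0,6$.

The failure is not limited to finitely many zeros. For $y=-1/3=\sum4^k$ the Hodge slopes are
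\[
0,\ 0,\ 6,\ \tfrac{21}2,\ \tfrac{21}2,\ 426,\ \tfrac{1365}2,\ \tfrac{1365}2,\ \dots,
\]
with multiplicities alternating between $2$ and $1$. By Theorem \ref{t:main}, infinitely many Newton slopes have multiplicity one. These examples do not affect the case $d=1$ of \cite{KMU}.
\end{remark}

\subsubsection{Special polynomials}

\begin{theorem}\label{t:degree}
Let $y\ge0$ be an integer satisfying \eqref{eq:hyp}. Then $\sum_{a\in A_+}\chi(a)a^yT^{\deg a}$ has degree exactly $\lfloor(\sum e_\alpha+\sum\eta_k)/(p-1)\rfloor$.
\end{theorem}

\subsubsection{What is not proved}

These results fall short of Goss's full conjecture. The base field is $\F_p(\theta)$, and the argument does not extend as it stands to larger constant fields or to higher genus. For odd $p$ we do not decide the conjecture when \eqref{eq:hyp} fails. The slope formula of Theorem \ref{t:RH} can be false in that case (Remark \ref{r:sharp}).

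\subsection{Outline and summary}

\subsubsection{Summary of the proof}

At a vertex of the Hodge polygon, $c_n$ is well approximated by a determinant. This determinant vanishes when there is an exact differential of small degree with prescribed zeros. Some of the zeros come from $\chi$. The others come from $y$, and they lie at the Frobenius twists $t^{p^k}$ of the generic point.

The exact differentials with these zeros form a vector bundle of rank $p-1$ on the projective line, and we must show that it is balanced. We impose the zeros one at a time, from the highest digit to the lowest. When we reach $t^{p^k}$, everything constructed so far is defined over a field on which $d/dt^{p^k}$ vanishes. The classical Wronskian criterion then shows that $t^{p^k}$ behaves like a general point. So each interior digit brings the bundle closer to being balanced, whatever the character. Finally, we pass to a limit over the vertices and turn this nonvanishing into a uniform bound on valuations.

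Several ingredients are borrowed. The expansion in digits goes back to Carlitz and to \cite{Wan,DV}. The sums $y_i$ and the function $R$ of \S\ref{s:hodge} are adapted from \cite{KMU}, and submodularity is used for a related minimization in \cite{LuoHu}. The bundle of exact differentials is due to Raynaud \cite{Raynaud}, and its modifications at points to Tamagawa \cite{Tamagawa}. Wronskians at a generic point are familiar from the theory of Weierstrass points \cite{SV}.

\subsubsection{Outline of article}

Section \ref{s:L} reduces to finite places and introduces the determinant. Section \ref{s:balance} contains the balancing argument and applies it to the simplest case, Theorem \ref{t:degree}. Section \ref{s:hodge} studies the Hodge polygon, and \S\ref{s:expand} compares it with the $c_n$. The limit is taken in \S\ref{s:limit}.

\section{The \texorpdfstring{$L$}{L}-functions and the trace formula}\label{s:L}

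\subsection{Reduction to a finite place}\label{ss:reduction}

Let $v=\infty$. For $a\in A_+$ of degree $n$ with $a(0)\ne0$, put $a^*=\theta^na(1/\theta)/a(0)$. This is a degree-preserving involution. We have $a(0)=1/a^*(0)$, and
\[
\langle a\rangle=a^*(1/\theta)/a^*(0),\qquad a(\alpha)=\alpha^na^*(1/\alpha)/a^*(0)\quad(\alpha\ne0).
\]
By \eqref{eq:chi} we get $\chi(a)=c^n\chi^*(a^*)$, where $c\in\overline{\F}_p^\times$ and $\chi^*$ is a Dirichlet character whose modulus is divisible by $\theta$ and has degree $\deg\fm$. The substitution $\theta\mapsto1/\theta$ therefore identifies $L_\infty(\chi,y,T)$ with $L_\theta(\chi^*,y,cT)$. From now on $v$ is finite.

Put $D=\deg\fm$ and $r=p^d$. Let $\F$ be a finite field containing the roots of $\fm$. Write $t=\zeta+\pi$ for the image of $\theta$ in $K_v\subseteq K=\F(\!(\pi)\!)$, and keep $\theta$ as a variable. We set
\[
\calO_k=\F[\![\pi^{p^k}]\!],\qquad K_k=\F(\!(\pi^{p^k})\!),\qquad x_k=t^{p^k}=\zeta_k+\pi^{p^k},\qquad z_i=\theta-\zeta_i,
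\]
and $\calO=\calO_0$. Let $E=\prod(\theta-\alpha)^{e_\alpha}$, the product being over the roots of $\fm/v$. Then
\begin{equation}\label{eq:n(m)}
n(m)=\Bigl\lfloor\frac{\deg E+\sum_iN_i(m)}{p-1}\Bigr\rfloor .
\end{equation}

\subsection{Exact polynomials}

We call an integer \emph{exact} if it is not $-1$ modulo $p$. The nonnegative exact integers are $j_0<j_1<\cdots$, where $j_\ell=\ell+\lfloor\ell/(p-1)\rfloor$. For an $\F_p$-algebra $\Lambda$, let $B=B(\Lambda)$ be the span of the $\theta^{j_\ell}$. It is the set of derivatives of polynomials, so it is a $\Lambda[\theta^p]$-module and is invariant under translation of $\theta$. A subscript ${<j}$ restricts to elements of degree less than $j$.

For $\beta=\prod_{\nu=1}^\ell(\theta-\xi_\nu)$ with $\xi_\nu\in\Lambda$, put $n=\lfloor\ell/(p-1)\rfloor$ and
\[
S(\beta)=\sum_{a\in A_+,\ \deg a=n}\ \prod_{\nu=1}^\ell a(\xi_\nu).
\]

\begin{proposition}\label{p:det}
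The series $\sum_{a\in A_+}\prod_\nu a(\xi_\nu)T^{\deg a}$ is a polynomial of degree at most $n$. In the monomial bases we have
\[
S(\beta)=\pm\det\bigl(B_{<j_\ell}\to\Lambda[\theta]/\beta\bigr).
\]
\end{proposition}
\begin{proof}
We recall Dwork's trace formula in this case (compare \cite{Anderson}). Regard the $\xi_\nu$ as variables over the Witt ring $W(\overline{\F}_p)$, and put $\tilde\beta=\prod(\xi_\nu-\theta)$. Let $C$ be the linear map sending $\theta^{pj+p-1}$ to $\theta^j$ and killing the other monomials. The operator $\Theta(f)=C(\tilde\beta f)$ preserves the polynomials of degree less than $n$, and it lowers the degree of $\theta^j$ for $j\ge n$. We take traces and determinants on the former space.

Write $\beta^{(k)}=\prod_{l=0}^{k-1}\tilde\beta(\theta^{p^l})=\sum b_j\theta^j$. Then $\Theta^k(f)=C^k(\beta^{(k)}f)$, so $\Tr\Theta^k=\sum_{j\ge1}b_{(p^k-1)j}$. Hence
\[
\sum_{\alpha^{p^k}=\alpha}\beta^{(k)}(\alpha)=(p^k-1)\Tr\Theta^k+p^k\tilde\beta(0)^k .
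\]
Exponentiating gives
\[
\prod_{\omega}\Bigl(1-T^{|\omega|}\prod_{\alpha\in\omega}\tilde\beta(\alpha)\Bigr)^{-1}=\frac{\det(1-T\Theta)}{\det(1-pT\Theta)\,(1-p\tilde\beta(0)T)},
\]
where $\omega$ runs over the Frobenius orbits of Teichm\"uller elements. Modulo $p$ the left side is the Euler product of our series. This proves the first claim and shows that $S(\beta)=\pm\det\Theta$.

Now $j_\ell=\ell+n$. The module $\Lambda[\theta]_{<\ell+n}$ contains $\beta\Lambda[\theta]_{<n}$ with quotient $\Lambda[\theta]/\beta$. It also contains $B_{<j_\ell}$, and $C$ identifies this quotient with $\Lambda[\theta]_{<n}$. So both $\det\Theta$ and the determinant in the statement agree, up to sign, with that of $\beta\Lambda[\theta]_{<n}\oplus B_{<j_\ell}\to\Lambda[\theta]_{<\ell+n}$.
\end{proof}

\section{Balancing and integer exponents}\label{s:balance}

\subsection{Lattices}

Fix $h\ge0$. For $0\le k\le h$ let $\calR_k$ be the set of series
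\begin{equation}\label{eq:series}
f=f_\infty(\theta)+\sum_{i\in\Z/d\Z}\ \sum_{j<0}b_{i,j}z_i^j,
\end{equation}
where $f_\infty\in K_k[\theta]$, $b_{i,j}\in K_k$, and $\ord b_{i,j}-|j|p^h$ is bounded below. This is a $K_k[\theta]$-module stable under $d/d\theta$. Its elements have Taylor expansions at $x_0,\dots,x_{h-1}$. We put $\deg f=\deg f_\infty$. Only polynomials are needed for Theorem \ref{t:degree}.

\begin{definition}
A \emph{lattice of level $k$} is a $K_k[\theta^p]$-submodule $M\subset\calR_k$ with a basis $f_1,\dots,f_{p-1}$ such that:
\begin{enumerate}
\item the integers $\deg f_1<\dots<\deg f_{p-1}$ are nonnegative, exact, and distinct modulo $p$;
\item the Wronskian of $f_1,\dots,f_{p-1}$ does not vanish at $x_0,\dots,x_{k-1}$.
\end{enumerate}
We call the $\deg f_l$ the \emph{degrees} of $M$. We say that $M$ has \emph{codimension $w$} if $\dim M_{<j}=\dim B_{<j}-w$ for large $j$.
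\end{definition}

\begin{remark}\label{r:lattice}
Suppose that every nonzero element of a submodule $M$ has nonnegative exact degree, and that all exact classes modulo $p$ occur. Choosing an element of least degree in each class then gives a basis satisfying (1). The Wronskian is multilinear over $K_k[\theta^p]$. So to check (2) at a point, it suffices to find any $p-1$ elements of $M$ whose Wronskian is nonzero there.
\end{remark}

The next lemma is the main idea of the paper.

\begin{lemma}\label{l:step}
Let $M$ be a lattice of level $k+1$ and let $0\le c\le p-1$. The elements of $K_kM$ that vanish to order at least $c$ at $x_k$ form a lattice of level $k$. Its degrees are obtained by adding $p$ to the $c$ smallest degrees of $M$.
\end{lemma}
\begin{proof}
Let $\partial$ be differentiation with respect to $\pi^{p^k}$ on $K_k$. It is continuous, its field of constants is $K_{k+1}$, and $\partial x_k=1$. Thus $\partial(f(x_k))=f'(x_k)$ for $f\in\calR_{k+1}$. So the Wronskian of $f_1,\dots,f_c$, evaluated at $x_k$, equals the Wronskian with respect to $\partial$ of the elements $f_1(x_k),\dots,f_c(x_k)$ of $K_k$.

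In any differential field, a Wronskian is nonzero exactly when the elements are linearly independent over the constants. By (2), the elements $f_1(x_k),\dots,f_{p-1}(x_k)$ are independent over $K_{k+1}$. Hence so are the first $c$ of them. Therefore $f_1,\dots,f_c$ map to a basis of $K_k[\theta]/(\theta-x_k)^c$.

The kernel of the map from $K_kM$ to this space has the following basis: the $(\theta-x_k)^pf_l$ for $l\le c$, and for each $l>c$ the element $f_l$ minus a $K_k$-linear combination of $f_1,\dots,f_c$. These have the stated degrees. The Wronskian is multiplied by $(\theta-x_k)^{pc}$, which is nonzero at $x_0,\dots,x_{k-1}$.
\end{proof}

\subsection{The effect of interior digits}

Given $p-1$ integers, a \emph{$c$-move} adds $1$ to the $c$ smallest. The \emph{spread} of the integers is the largest minus the smallest.

\begin{lemma}\label{l:moves}
Start with spread at most $D+1$. After any sequence of moves, at least $(p-2)D$ of which have $0<c<p-1$, the spread is at most $1$.
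\end{lemma}
\begin{proof}
A spread of at most $1$ remains at most $1$. Moves with $c=0$ or $c=p-1$ do not change differences. Suppose then that the spread is at least $2$ and that $0<c<p-1$. Let the minimum occur $u$ times and the maximum $u'$ times.

If $u\le c\le p-1-u'$, the spread decreases. If $c<u$, then $u$ decreases, while $u'$ and the spread are unchanged. If $c>p-1-u'$, then $u'$ decreases, while $u$ and the spread are unchanged. Since $2\le u+u'\le p-1$, the spread decreases within $p-2$ such moves.
\end{proof}

\begin{proposition}\label{p:balance}
Suppose that at least $(p-2)D$ of the digits $\eta_0,\dots,\eta_{h-1}$ are interior. Let $M$ be a lattice of level $h$ and codimension $w$ whose degrees are less than $p(D+1)$. Put $\ell=w+\sum_{k<h}\eta_k$. If $f\in KM$ has degree less than $j_\ell$ and vanishes to order at least $\eta_k$ at $x_k$ for all $k<h$, then $f=0$.
\end{proposition}
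\begin{proof}
Attach to a lattice the integers $b_l=\lfloor(\deg f_l-j_\ell)/p\rfloor$. For $u\ge0$, its elements of degree less than $j_\ell+pu$ form a space of dimension $\sum_l\max(0,u-b_l)$. For $M$ the $b_l$ have spread at most $D+1$.

Apply Lemma \ref{l:step} with $c=\eta_k$ for $k=h-1,\dots,0$. Each step performs an $\eta_k$-move on the $b_l$ and raises the codimension by $\eta_k$. The final lattice has codimension $\ell$. Since $\dim B_{<j_\ell+pu}=\ell+(p-1)u$, its $b_l$ sum to zero. They have spread at most $1$ by Lemma \ref{l:moves}, so they are all zero. Now take $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:degree}}

We first record a consequence of the Chinese remainder theorem over $\F[\theta^p]$. The space $B(\F)_{<pD}\cong B/\fm^pB$ is the direct sum, over the roots $\alpha$ of $\fm$, of spaces with bases $1,\theta-\alpha,\dots,(\theta-\alpha)^{p-2}$. Hence
\begin{equation}\label{eq:CRT}
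B(\F)_{<pD}\to\F[\theta]/G\quad\text{is surjective whenever }G\mid\fm^{p-1}.
\end{equation}

Choose $h$ with $y<p^h$. Put $G=\prod_{\fm(\alpha)=0}(\theta-\alpha)^{e_\alpha}$ and $\beta=G\prod_k(\theta-x_k)^{\eta_k}$. By Proposition \ref{p:det} it suffices to show that $S(\beta)\ne0$. The module $M=B(K_h)\cap GK_h[\theta]$ contains $\fm^p\theta^j$ for $0\le j\le p-2$. By Remark \ref{r:lattice} it is a lattice of level $h$ with degrees less than $p(D+1)$. Its codimension is $\deg G$ by \eqref{eq:CRT}. So Proposition \ref{p:balance} shows that the map in Proposition \ref{p:det} is injective.\qed

\section{The Hodge polygon}\label{s:hodge}

From now on $y\notin\Z_{\ge0}$, so at least one class has infinitely many terms.

\subsection{Digit sums}

We have $\delta_i(\nu+p-1)\ge r\delta_i(\nu)$. Hence for all $N\in\Z$,
\begin{equation}\label{eq:growth}
y_i(N+p-1)\ge r\,y_i(N),\qquad y_i(N)\ge(r-1)Y_i(N).
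\end{equation}
Put $\one=(1,\dots,1)$ and $R(m)=\sum_iy_i(N_i(m))$. Since $N_i(m+\one)=N_i(m)+p-1$, we get
\begin{equation}\label{eq:R}
\Phi(m+\one)=\Phi(m)+R(m),\qquad R(m+\one)\ge rR(m),\qquad R(m)\ge(r-1)\Phi(m).
\end{equation}

\subsection{Minimal vectors}

For $s>0$ put $\Phi_s(m)=\Phi(m)-s\,n(m)$. Up to a constant this is $\sum_i\bigl(Y_i(N_i)-sN_i/(p-1)\bigr)$, where $N_i=N_i(m)$. Each summand tends to $\infty$ as $N_i\to\pm\infty$, and the $N_i$ determine $m$. So $\Phi_s$ attains a minimum $\varphi(s)$, and we call $m$ \emph{$s$-minimal} if $\Phi_s(m)=\varphi(s)$. The least and greatest values of $n(m)$ for such $m$ are the number of $\sigma_n<s$ and the number of $\sigma_n\le s$.

Let $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. The numbers $N_i(m\vee m')$ and $N_i(m\wedge m')$ lie between $N_i(m)$ and $N_i(m')$ and have the same sum. As $Y_i$ is convex,
\begin{equation}\label{eq:sub}
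\Phi(m\vee m')+\Phi(m\wedge m')\le\Phi(m)+\Phi(m').
\end{equation}

\begin{lemma}\label{l:margin}
Let $s>C>0$, and suppose that $|s-\sigma_n|>C$ for all $n$. If $m$ is $s$-minimal and $m'\ne m$, then $\Phi_s(m')\ge\varphi(s)+C$.
\end{lemma}
\begin{proof}
The vector $m$ is also $(s\pm C)$-minimal. So $\Phi_s(m'')\ge\varphi(s)+C|n(m'')-n(m)|$ for all $m''$. Apply this to $m\vee m'$ and $m\wedge m'$, and use \eqref{eq:sub}.
\end{proof}

\begin{lemma}\label{l:size}
If $m$ is $s$-minimal, then
\[
R(m-\one)\le ds\le R(m),\qquad r\,y_i(N_i(m)+1)\ge(r-1)s\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
The first claim follows by comparing $m$ with $m\pm\one$. It implies the second when $d=1$. If $d>1$, adding $1$ to $m_i$ raises $N_i$ by $p$ and lowers $N_{i+1}$ by $1$. So by \eqref{eq:growth},
\[
s\le Y_i(N_i+p)=y_i(N_i+1)+Y_i(N_i+1)\le\tfrac{r}{r-1}\,y_i(N_i+1).\qedhere
\]
\end{proof}

\begin{remark}\label{r:large}
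Let $m$ be $s$-minimal with $s\to\infty$. If class $i$ is infinite, Lemma \ref{l:size} gives $N_i(m)\to\infty$. If it has $\ell_i<\infty$ terms, the lemma gives $N_i(m)\ge\ell_i$ for large $s$, and $\Phi(m)<\infty$ gives $N_i(m)\le\ell_i+p-1$. In particular there are infinitely many $\sigma_n$, and they tend to infinity.
\end{remark}

\subsection{Proof of Theorem \ref{t:main}(2)}

We may assume that $s=\sigma_n>0$. Put $s'=\sigma_{n+d}$. Choose an $s$-minimal $m$ with $n(m)\le n-1$ and an $s'$-minimal $m'$ with $n(m')\ge n+d$. By \eqref{eq:sub} and $s\le s'$,
\[
\Phi_s(m\wedge m')+\Phi_{s'}(m\vee m')\le\Phi_s(m)+\Phi_{s'}(m').
\]
So we may replace $m,m'$ by $m\wedge m',m\vee m'$. Then $u=m'-m$ has nonnegative coordinates with sum greater than $d$, and its largest coordinate is at least $2$.

If all coordinates of $u$ are equal, Lemma \ref{l:size} and \eqref{eq:R} give $ds'\ge R(m'-\one)\ge rR(m)\ge rds$. Otherwise $d\ge2$, and there is an $i$ with $u_i$ maximal and $u_{i-1}<u_i$. Then $pu_i-u_{i-1}\ge2p-1$, so $N_i(m'-\one)\ge N_i(m)+p$. Therefore
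\[
ds'\ge R(m'-\one)\ge y_i(N_i(m)+p)\ge r\,y_i(N_i(m)+1)\ge(r-1)s.
\]
Since $(r-1)/d\ge3/2$ for $d\ge2$, in both cases $s'\ge\frac32s$.\qed

\section{Expanding the coefficients}\label{s:expand}

\subsection{Assignments}

For $a\in A$ write $a=\sum_ka_{i,k}z_i^k$. Then $a_{i,k}^p=a_{i+1,k}$, and for $a$ prime to $v$,
\[
\langle a\rangle^y=\prod_{i,\nu}\frac{a(\zeta_i+\pi^{\delta_i(\nu)})}{a(\zeta_i)}=\prod_{i,\nu}\Bigl(1+\sum_{k\ge1}\frac{a_{i,k}}{a_{i,0}}\pi^{k\delta_i(\nu)}\Bigr),
\]
where $(i,\nu)$ runs over the terms of $y$. An \emph{assignment} is a finitely supported function $\kappa$ from the terms to $\Z_{\ge0}$. Put $|\kappa|=\sum\kappa(i,\nu)\delta_i(\nu)$. For $k\ge1$ let $u_{i,k}$ be the number of terms of class $i$ on which $\kappa$ equals $k$. Then
\[
c_n=\sum_\kappa C_n(\kappa)\pi^{|\kappa|},\qquad C_n(\kappa)=\sum_{\substack{a\in A_+,\ \deg a=n\\(a,\fm)=1}}\chi(a)\prod_{i,\,k\ge1}\Bigl(\frac{a_{i,k}}{a_{i,0}}\Bigr)^{u_{i,k}}\in\F .
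\]
For $l\ge1$ put $U_i(l)=\sum_{k\ge l}u_{i,k}$. We have
\begin{equation}\label{eq:weight}
|\kappa|=\sum_{l\ge1}\sum_i\ \sum_{\nu:\,\kappa(i,\nu)\ge l}\delta_i(\nu)\ \ge\ \sum_{l\ge1}\sum_iy_i(U_i(l)).
\end{equation}

\begin{proposition}\label{p:support}
Let $s>0$ and suppose that $C_n(\kappa)\ne0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $|\kappa|-sn\ge\varphi(s)+s/3$.
\item[(b)] There is an $m$ with $n\le n(m)$ and $U_i(l)\ge N_i(m)-(p-1)l$ for all $i$ and all $l\ge1$. In particular $|\kappa|\ge\Phi(m)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $k\ge1$, repeatedly replace $p$ factors $a_{i,k}$ by one factor $a_{i+1,k}$. This gives vectors $\gamma^k\ge0$, zero for large $k$, such that
\[
u_{i,k}=u'_{i,k}+p\gamma^k_i-\gamma^k_{i-1},\qquad0\le u'_{i,k}\le p-1 .
\]
Put $u_{i,0}=e_i-U_i(1)$. The vectors $(p\gamma_i-\gamma_{i-1})_i$ form the kernel of $u\mapsto\sum u_ip^i\bmod(r-1)$. So the same equations can be solved for $k=0$, with $\gamma^0$ an integer vector of any sign and the $u'_{i,0}$ not all zero.

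Thus $C_n(\kappa)$ is the sum of $\prod_{E(\alpha)=0}a(\alpha)^{e_\alpha}\prod_{i,k\ge0}a_{i,k}^{u'_{i,k}}$ over \emph{all} monic $a$ of degree $n$. Put $m=-\sum_{k\ge0}\gamma^k$, so that $\sum_ku'_{i,k}=N_i(m)$. The summand is a polynomial of degree at most $\deg E+\sum_iN_i(m)$ in the $n$ free coefficients of $a$. A polynomial of degree less than $(p-1)n$ sums to zero over $\F_p^n$. So $n\le n(m)$ by \eqref{eq:n(m)}.

Put $m^l=m+\sum_{k\ge l}\gamma^k$, so that $m^1\ge m^2\ge\dots\ge m$. Then
\[
U_i(l)=N_i(m^l)-\sum_{k<l}u'_{i,k}\ge N_i(m^l)-(p-1)l .
\]
If $m^1=m$ this gives (b). It also gives (b) if $d=1$, since then $N_i$ is increasing.

In the remaining case $d\ge2$ and $n\le n(m^1)-1$. By \eqref{eq:weight} we have $|\kappa|\ge R(m^1-\one)$. Put $X=\Phi(m^1-\one)$, which is finite by \eqref{eq:R}, and put $\Delta=|\kappa|-sn-\varphi(s)$. Since $R(m^1-\one)=\Phi(m^1)-X$ and $\Phi_s(m^1)\ge\varphi(s)$,
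\[
\Delta\ge s-X .
\]
Since $R(m^1-\one)\ge(r-1)X$ and $\Phi_s(m^1-\one)\ge\varphi(s)$,
\[
\Delta\ge(r-2)X-(d-1)s .
\]
Eliminating $X$ gives $(r-1)\Delta\ge(r-1-d)s$. As $d/(r-1)\le2/3$, we get (a).
\end{proof}

In either case $|\kappa|-sn\ge\varphi(s)$. So $\ord c_n\ge\varphi(s)+sn$ for all $n$ and all $s>0$, which proves Theorem \ref{t:main}(1).

\subsection{The main term at a vertex}

Let $m$ be $s$-minimal with $s$ large, and write $N_i=N_i(m)$. If class $i$ is finite, let $\ell_i$ be its number of terms. If it is infinite, let $\ell_i$ be the largest integer less than $N_i$ with $\delta_i(\ell_i)<\delta_i(\ell_i+1)$. By Remark \ref{r:large} we have $0\le N_i-\ell_i\le p-1$ for all $i$. We define
\[
\beta_m=E\prod_i\Bigl(z_i^{N_i-\ell_i}\prod_{\nu\le\ell_i}\bigl(z_i-\pi^{\delta_i(\nu)}\bigr)\Bigr).
\]

\begin{proposition}\label{p:vertex}
Fix $C>0$. Suppose that $s$ is large enough and that $|s-\sigma_n|>C$ for all $n$. Let $m$ be $s$-minimal. Then $\ord c_n-sn\ge\varphi(s)+C$ for $n\ne n(m)$, and
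\[
\ord\bigl(c_{n(m)}-S(\beta_m)\bigr)\ge\Phi(m)+C .
\]
\end{proposition}
\begin{proof}
Take $s\ge3C$. Suppose that $C_n(\kappa)\ne0$ and $|\kappa|-sn<\varphi(s)+C$. Then case (b) of Proposition \ref{p:support} holds. By Lemma \ref{l:margin} the vector in (b) is $m$. Since $s>C$, we also have $n=n(m)$. This proves the first claim.

Suppose moreover that $\kappa(i,\nu)\ge1$ for some $\nu>\ell_i$. Then class $i$ is infinite. At least $N_i-p+1$ terms of class $i$ have $\kappa\ge1$, and $N_i-p+1\le\ell_i$. So these terms sum to at least $y_i(N_i-p+1)+\delta_i(\ell_i+1)-\delta_i(\ell_i)$. By \eqref{eq:weight} we get $|\kappa|\ge\Phi(m)+\delta_i(\ell_i+1)/2$. For large $s$ this exceeds $\Phi(m)+C$, a contradiction.

So up to the stated error, only assignments supported on the terms with $\nu\le\ell_i$ contribute to $c_{n(m)}$. Their total contribution is the sum of
\[
\chi(a)\prod_i\prod_{\nu\le\ell_i}\frac{a(\zeta_i+\pi^{\delta_i(\nu)})}{a(\zeta_i)}
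\]
over the monic $a$ of degree $n(m)$ prime to $\fm$. For such $a$ we have $\prod a(\zeta_i)^{e_i}=\prod a(\zeta_i)^{N_i}$. So the summand is the product of the values of $a$ at the roots of $\beta_m$. Since some $N_i-\ell_i$ is positive, that product vanishes when $a$ is not prime to $\fm$. By \eqref{eq:n(m)} the sum is $S(\beta_m)$.
\end{proof}

\section{The valuation of the main term}\label{s:limit}

It remains to prove the following.

\begin{proposition}\label{p:limit}
Assume \eqref{eq:hyp}. Consider a sequence of $s$-minimal vectors $m$ with $s\to\infty$. Suppose that $N_i(m)$ is constant for each finite class, and constant modulo $p-1$ for each infinite class. Then $\ord S(\beta_m)-\Phi(m)$ is eventually finite and constant.
\end{proposition}

\subsection{Estimates in one residue disc}

Let $\delta(1)\le\delta(2)\le\cdots$ be powers of $p$, each occurring at most $p-1$ times. Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_N)$ consist of $\pi^{\delta(1)},\dots,\pi^{\delta(\ell)}$ followed by at most $p-1$ zeros. Put $\beta_\varepsilon=\prod(z-\varepsilon_\nu)$. For a partition $\tau$ with at most $N$ parts, put $\|\tau\|=\sum\tau_\nu\ord\varepsilon_\nu$, where $0\cdot\infty=0$. Let $\lambda$ be the partition with
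\[
\lambda_\nu=\lfloor(N-\nu)/(p-1)\rfloor\qquad(1\le\nu\le N).
\]
If $\delta=\delta_i$, then $\|\lambda\|=Y_i(N)$.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item The determinant of $z^{j_0},\dots,z^{j_{N-1}}$ in $\calO[z]/\beta_\varepsilon$ has valuation $\|\lambda\|$.
\item For exact $j\ge j_N$ write $z^j\equiv\sum c(j,j')z^{j'}\bmod\beta_\varepsilon$, where $j'$ runs over $j_0,\dots,j_{N-1}$. Then $\ord c(j,j')\ge(j-j')\ord\varepsilon_1$.
\item Fix an infinite sequence $\delta$, and let $N\to\infty$ in one class modulo $p-1$. Then $c(j_{N+a},j_{N-b})$ converges for all $a\ge0$ and $b\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The determinant of the monomials $z^{\tau_\nu+N-\nu}$ is, up to sign, the Schur polynomial $s_\tau(\varepsilon)$. We use its expansion over semistandard tableaux \cite[I.3, I.5]{Macdonald}. It vanishes unless $\tau$ has at most $\ell$ parts, and only tableaux with entries at most $\ell$ contribute. If such a tableau has content $\kappa$, then $\kappa_1+\dots+\kappa_\nu\le\tau_1+\dots+\tau_\nu$ for all $\nu$. Summation by parts gives
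\[
\ord\varepsilon^\kappa-\|\tau\|=\sum_{\nu<\ell}\bigl(\delta(\nu+1)-\delta(\nu)\bigr)\sum_{\nu'\le\nu}(\tau_{\nu'}-\kappa_{\nu'})\ge0 .
\]
So $\ord s_\tau(\varepsilon)\ge\|\tau\|$. The inner sum vanishes exactly when the entries at most $\nu$ fill the first $\nu$ rows. Hence for $\nu<\ell$,
\begin{equation}\label{eq:split}
s_\tau(\varepsilon)\equiv s_{\tau_{\le\nu}}(\varepsilon_{\le\nu})\,s_{\tau_{>\nu}}(\varepsilon_{>\nu})\mod\pi^{\|\tau\|+\delta(\nu+1)-\delta(\nu)} .
\end{equation}

In the same way, the coefficient of $\pi^{\|\lambda\|}$ in $s_\lambda(\varepsilon)$ is a product over the blocks of equal nonzero $\varepsilon_\nu$. Each block contributes the Schur polynomial of the corresponding parts of $\lambda$, evaluated at $(1,\dots,1)$. A block has size $u\le p-1$, and its parts differ by at most $1$. So its contribution is a binomial coefficient $\binom u{u'}$ with $0\le u'\le u$, which is nonzero modulo $p$. Since $j_{N-\nu}=\lambda_\nu+N-\nu$, this proves (1).

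By Cramer's rule $c(j,j')=\pm s_\tau(\varepsilon)/s_\lambda(\varepsilon)$, where $\tau$ arises by replacing the exponent $j'$ with $j$. Then $\tau_\nu\ge\lambda_\nu$ for all $\nu$, and $\sum(\tau_\nu-\lambda_\nu)=j-j'$. This proves (2).

In (3), the sign and the vector $\tau-\lambda$ do not depend on $N$, and $\tau-\lambda$ is supported in the first $b$ rows. Fix $\nu\ge b$ with $\delta(\nu)<\delta(\nu+1)$. By (1) and \eqref{eq:split}, for large $N$,
\[
\frac{s_\tau(\varepsilon)}{s_\lambda(\varepsilon)}\equiv\frac{s_{\tau_{\le\nu}}(\varepsilon_{\le\nu})}{s_{\lambda_{\le\nu}}(\varepsilon_{\le\nu})}\mod\pi^{\delta(\nu+1)-\delta(\nu)} .
\]
Increasing $N$ by $p-1$ multiplies the numerator and the denominator on the right by $\varepsilon_1\cdots\varepsilon_\nu$. So the right side does not depend on $N$. The modulus can be made arbitrarily small by the choice of $\nu$.
\end{proof}

\subsection{The limit lattice}

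\subsubsection{The initial setup}

Take a sequence as in Proposition \ref{p:limit}. Fix $h$ such that at least $(p-2)D$ of $\eta_0,\dots,\eta_{h-1}$ are interior. Far enough along the sequence we can write
\[
\beta_m=H\beta',\qquad H=\prod_{k<h}(\theta-x_k)^{\eta_k},\qquad\beta'=E\prod_i\beta_{\varepsilon^i}(z_i).
\]
Here each $\varepsilon^i$ is a sequence of the kind considered in Lemma \ref{l:local}, with entries in $\pi^{p^h}\calO_h$. Let $\lambda^i$ and $c_i(j,j')$ be the associated partition and coefficients. We put $c_i(j,j')=0$ for $j'<0$. Write the length of $\varepsilon^i$ as
\[
N_i'=(p-1)q_i+\rho_i,\qquad0\le\rho_i\le p-2 .
\]
Then $j_{N_i'}=pq_i+\rho_i$, and the $\rho_i$ are constant along the sequence. Put
\[
P=\prod_iz_i^{pq_i},\qquad G=E\prod_iz_i^{\rho_i}.
\]

Let $\calB$ be the $\calO_h$-module of series \eqref{eq:series} with coefficients in $\calO_h$, with $b_{i,j}\to0$, and in which only exact exponents occur. Each $f\in\calB$ has a class modulo $E$. It also has a Laurent expansion $\sum f[i,j]z_i^j$ for each $i$, with coefficients in $\calO_h$ and only exact exponents. Define
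\[
J_m(f)=\Bigl(f\bmod E,\ \Bigl(f[i,j']+\sum_{j\ge\rho_i}c_i(j+pq_i,\,j'+pq_i)\,f[i,j]\Bigr)_{i,\ j'<\rho_i}\Bigr),
\]
where $j$ and $j'$ run over exact integers. The target is the direct sum of $\calO_h[\theta]/E$ and a module of null sequences.

If the components with $j'<-pq_i$ vanish, then $g=Pf$ lies in $B(\calO_h)$. The other components of index $i$ are then the coordinates of $z_i^{pq_i}f$ modulo $\beta_{\varepsilon^i}$. This series is $g$ times a unit of $\F[\![z_i^p]\!]$. Hence
\begin{equation}\label{eq:kernel}
\ker J_m=P^{-1}\bigl(B(\calO_h)\cap\beta'\calO_h[\theta]\bigr).
\end{equation}

\subsubsection{Passing to the limit}

By Lemma \ref{l:local}(2), the coefficient of $f[i,j]$ in the sum above has valuation at least $(j-j')p^h$. Each coefficient converges along the sequence, by Lemma \ref{l:local}(3) for an infinite class and trivially for a finite one. So $J_m$ converges in operator norm to a map $J_\infty$ of the same form, satisfying the same estimate.

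Let $J$ be any of the $J_m$ or $J_\infty$. Modulo $\pi^{p^h}$, the map $J$ just records $f\bmod E$ and the $f[i,j']$ with $j'<\rho_i$. This reduction has kernel $B(\F)\cap G\F[\theta]$. By \eqref{eq:CRT} it is surjective on elements of degree less than $j$, for each $j\ge pD$.

For such $j$, extend scalars from the reduced kernel and from a complement to write $\calB_{<j}=\mathcal N\oplus\mathcal C$. Then $J|_{\mathcal C}$ is an isomorphism onto the target, and
\begin{equation}\label{eq:graph}
(\ker J)_{<j}=\{f-(J|_{\mathcal C})^{-1}Jf:\ f\in\mathcal N\}.
\end{equation}
So $(\ker J)_{<j}$ is free of rank $\dim B_{<j}-\deg G$, and it maps onto the reduced kernel. A basis of $\mathcal N$ gives bases of the $(\ker J_m)_{<j}$ that converge to a basis of $(\ker J_\infty)_{<j}$.

Every $f\in\ker J$ satisfies $\ord f[i,j']\ge(\rho_i-j')p^h$ for $j'<\rho_i$. So $\ker J\subset\calR_h$. As this bound is uniform, the Taylor coefficients of our bases at $x_0,\dots,x_{h-1}$ also converge.

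\begin{lemma}\label{l:limit-lattice}
The space $M=K_h\ker J_\infty$ is a lattice of level $h$ and codimension $\deg G$. Its degrees are less than $p(D+1)$.
\end{lemma}
\begin{proof}
Each $\ker J_m$ is stable under multiplication by $\theta^p$, by \eqref{eq:kernel}. Hence so is $M$. A nonzero element of $M$ can be scaled to reduce to a nonzero polynomial, so its degree is nonnegative. The rank formula gives the codimension, and it shows that every exact $j\ge pD$ is the degree of an element of $M$. By Remark \ref{r:lattice}, it remains to find $p-1$ elements with nonzero Wronskian at a given $x_k$, $k<h$.

Let $i$ be the class of $k$, and let $I$ be the set of the $p-1$ exact integers in $[\rho_i,\rho_i+p)$. By the Chinese remainder theorem, $f\mapsto(f[i,j])_{j\in I}$ maps the reduced kernel onto $\F^I$. So it maps $\ker J_\infty$ onto $\calO_h^I$. For $j\in I$ choose $f_j\in\ker J_\infty$ mapping to the $j$-th basis vector. The equation $J_\infty f_j=0$ gives $\ord f_j[i,j']\ge(j-j')p^h$ for $j'<\rho_i$.

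Substitute $z_i=\pi^{p^k}Z$. Since $0<p^k<p^h$, the series $\pi^{-jp^k}f_j$ converges for $\ord Z=0$ and is congruent to $Z^j$ modulo $\pi$. The point $x_k$ is $Z=1$. There the Wronskian of the $Z^j$ is the Vandermonde determinant of the $j\in I$. It is nonzero because these are distinct modulo $p$.
\end{proof}

\subsection{Proof of Proposition \ref{p:limit}}

Put $\ell=\deg G+\deg H$ and $j=j_\ell+pD$. Let
\[
\Psi_m:K(\ker J_m)_{<j}\to K[\theta]/H\ \oplus\ B(K)_{<j}/B(K)_{<j_\ell}
\]
send $f$ to $(f\bmod H,\ f_\infty)$, and define $\Psi_\infty$ in the same way. Both sides have dimension $\deg H+(p-1)D$. Using the bases from \eqref{eq:graph} and monomial bases on the right, we have $\det\Psi_m\to\det\Psi_\infty$. The map $\Psi_\infty$ is injective by Lemma \ref{l:limit-lattice} and Proposition \ref{p:balance}. So $\ord\det\Psi_m$ is eventually finite and constant.

We now compare $\det\Psi_m$ with $S(\beta_m)$. We have $j_{\deg\beta_m}=j_\ell+\deg P$. Put $V=B(\calO)_{<j+\deg P}$ and $V_0=B(\calO)_{<j_\ell+\deg P}$. By Proposition \ref{p:det},
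\[
S(\beta_m)=\pm\det\bigl(V\to\calO[\theta]/\beta_m\oplus V/V_0\bigr).
\]
This map sends $V'=V\cap\beta'\calO[\theta]$ into $\beta'\calO[\theta]/\beta_m\oplus V/V_0$. So its determinant is, up to a unit, a product of two factors.

The first factor is the determinant of
\[
V/V'\to\calO[\theta]/\beta'=\calO[\theta]/E\ \oplus\ \bigoplus_i\calO[z_i]/\beta_{\varepsilon^i}.
\]
Let $Q_i$ be the span of the first $N_i'$ exact powers of $z_i$ in the $i$-th summand. By Lemma \ref{l:local}(2) it is the image of $B(\calO)$, so it is preserved by the units of $\F[\![z_i^p]\!]$. Since $J_m$ is surjective on $\calB_{<j}$, the discussion before \eqref{eq:kernel} shows that the image of $V$ is $\calO[\theta]/E\oplus\bigoplus Q_i$. By Lemma \ref{l:local}(1), the first factor has valuation $\sum_i\|\lambda^i\|$.

The second factor is the determinant of $g\mapsto(g/\beta'\bmod H,\ g\bmod V_0)$ on $V'$. By \eqref{eq:kernel} we may write $g=Pf$ with $f\in\calO(\ker J_m)_{<j}$. The coordinates of $g$ modulo $V_0$ and of $f_\infty$ modulo $B_{<j_\ell}$ differ by a unitriangular matrix. So this factor is, up to a unit, $\det\Psi_m$ times the determinant of multiplication by $P/\beta'$ on $K[\theta]/H$. For $k<h$ we have
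\[
\ord(P/\beta')(x_k)=(pq_k-N_k')p^k=(q_k-\rho_k)p^k,
\]
where the subscripts of $q$, $N'$ and $\rho$ are read modulo $d$. Thus
\[
\ord S(\beta_m)=\sum_i\|\lambda^i\|+\sum_{k<h}\eta_kp^k(q_k-\rho_k)+\ord\det\Psi_m .
\]

On the other hand, let $h_i$ be the number of terms of class $i$ that are less than $p^h$. Then $N_i(m)=N_i'+h_i$, and so
\[
\Phi(m)=\sum_i\|\lambda^i\|+\sum_i\sum_{\nu\le h_i}\delta_i(\nu)\Bigl(q_i+\Bigl\lfloor\frac{\rho_i+h_i-\nu}{p-1}\Bigr\rfloor\Bigr).
\]
The terms involving $\lambda^i$ and $q_i$ cancel in the difference. So $\ord S(\beta_m)-\Phi(m)$ equals $\ord\det\Psi_m$ plus a constant.\qed

\subsection{Finishing the proofs of Theorems \ref{t:RH} and \ref{t:main}}

Assume \eqref{eq:hyp}. By Remark \ref{r:large}, every sequence of $s$-minimal vectors with $s\to\infty$ has a subsequence as in Proposition \ref{p:limit}. So there is a $C_0\ge0$ such that $\ord S(\beta_m)\le\Phi(m)+C_0$ whenever $m$ is $s$-minimal and $s$ is large. Fix $C>C_0$. Call $s$ \emph{good} if it is large and $|s-\sigma_n|>C$ for all $n$.

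Let $s$ be good and let $m$ be $s$-minimal. By Proposition \ref{p:vertex},
\begin{equation}\label{eq:final}
\ord c_{n(m)}=\ord S(\beta_m),
\end{equation}
and $\ord c_n-sn$ attains its minimum only at $n=n(m)$. So exactly $n(m)$ Newton slopes are less than $s$, and none equals $s$. The same is true of the Hodge slopes.

By Theorem \ref{t:main}(2), an interval of fixed length that is far enough from the origin contains at most $d$ Hodge slopes. So there is a $C'$ such that, for all large $n$, we can find good $s,s'$ with
\[
\sigma_n-C'\le s<\sigma_n<s'\le\sigma_n+C' .
\]
Then $s<\mu_n<s'$. This proves Theorem \ref{t:main}(3).

Now let $d=1$ and put $e=e_0$. By \eqref{eq:R}, for $m\ge1$ we have
\[
\sigma_{n_0+m}=\Phi(m)-\Phi(m-1)=y\bigl(e+(p-1)(m-1)\bigr).
\]
Consecutive slopes move apart, so every large $m$ is $s$-minimal for a good $s$. Also $N_0(m)\equiv e\bmod(p-1)$, so Proposition \ref{p:limit} applies to the whole sequence. By \eqref{eq:final}, the difference $\ord c_{n_0+m}-\Phi(m)$ is eventually constant. Hence $\mu_n=\sigma_n$ for large $n$. A slope of multiplicity one corresponds to a simple zero in the field of coefficients. Together with \S\ref{ss:reduction}, this proves Theorem \ref{t:RH}.\qed

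\begin{remark}\label{r:sharp}
The slope formula needs some hypothesis on $y$. Let $d=1$, let $\chi$ be non-ordinary, and suppose that $y\notin\Z_{\ge0}$ has no interior digit. Put $G=Ez_0^e$. Then $S(G)=0$, so by Proposition \ref{p:det} some nonzero $g\in B_{<j_{\deg G}}$ is divisible by $G$. We have $\beta_m=G\gamma^{p-1}$ for a polynomial $\gamma$, and $\gamma^pg$ is a nonzero element of $B_{<j_{\deg\beta_m}}$ divisible by $\beta_m$. So $S(\beta_m)=0$. By Proposition \ref{p:vertex} we get $\ord c_{n_0+m}-\Phi(m)\to\infty$, and hence $\mu_n\ne\sigma_n$ for infinitely many $n$. An example is $p=3$ and $\chi(a)=a(0)a(1)a(-1)$.
\end{remark}

\end{document}
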